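\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\title{Two-Body Boundary Conditions Do Not Determine the Three-Nucleon Hamiltonian with One-Pion Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\vt}{\boldsymbol{\tau}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
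\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
The one-pion-exchange potential has a $1/r^3$ singularity, and the two-nucleon problem needs a boundary condition, or counterterm, in every attractive partial wave. It has been asked whether these data also determine the three-nucleon problem. Computations with finitely many partial waves suggest that they do. We prove that for the full potential they do not. Whatever the two-body boundary conditions, the three-nucleon Hamiltonian has infinite deficiency indices at the triple collision, for every angular momentum, parity and isospin. This includes the channel of the triton and the system of three neutrons. We also prove that two-body regularizations with the same two-nucleon limit fail to have a common three-nucleon limit. The cause is a stable fall to the center in which the nucleons form a shrinking obtuse triangle and no pair collides before all three do.

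\medskip

\noindent
Key words: self-adjoint extension; singular potential; tensor force; three-body force; renormalization; chiral effective field theory.
\end{abstract}

\section{Introduction}

At leading order of chiral effective field theory, nucleons interact through contact terms and one-pion exchange (OPE) \cite{Wei90,vK20}. In units with $\hbar^2/2m_N=1$, the OPE potential at separation $\vr=r\vn\neq0$ is
\be\label{OPE}
v(\vr)=\gamma\,\vt_1\cdot\vt_2\;e^{-\mu r}\Bigl[\Bigl(1+\mu r+\frac{\mu^2r^2}{3}\Bigr)\frac{S_{12}(\vn)}{r^3}+\frac{\mu^2}{3r}\,\vs_1\cdot\vs_2\Bigr].
\ee
Here $\gamma>0$ is the coupling, $\mu\geq0$ is the inverse range, $\vs_i$ and $\vt_i$ are the Pauli matrices of spin and isospin, and
\be
S_{12}(\vn)=3(\vs_1\cdot\vn)(\vs_2\cdot\vn)-\vs_1\cdot\vs_2 .
\ee
An attractive $1/r^3$ potential lets a particle reach the origin, so the differential expression alone does not define a Hamiltonian \cite{Cas50}. For two nucleons the remedy is known. One fixes a boundary condition at $r=0$ in each attractive partial wave, or one cuts off the potential and tunes a counterterm in each such wave \cite{BBC01,NTK05,PR06}.

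We are concerned with the next question: once the two-body problem has been fixed, is the three-body problem fixed as well? For zero-range forces the answer is negative, and one three-body parameter must be supplied \cite{MF62,BHK00}. Nogga, Timmermans and van Kolck \cite{NTK05} raised the question for OPE. They computed the triton energy over a wide range of cutoffs and concluded that no three-body counterterm is needed. This has become the standard view. The evidence for it is numerical and uses finitely many two-body partial waves, and we know of no theorem in either direction.

We answer the question, in the negative, for the potential \eqref{OPE} acting in all partial waves. Theorem~\ref{thm:def} says that the triple collision is a boundary in its own right. For any choice of two-body boundary conditions, and in every channel, infinitely many further conditions have to be imposed there. Theorem~\ref{thm:reg} is the counterpart for cutoffs. Given a short-distance regularization for which the two-nucleon Hamiltonian converges, we change it by a local pair potential whose range and relative strength tend to zero. The two-nucleon limit is unaffected, but the three-nucleon Hamiltonians do not converge to a common limit.

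Both results come from a property of the leading part of the potential, which is a matrix depending on the triangle formed by the nucleons. One would expect a collapsing triangle to be unstable, since it can lower its energy by bringing two vertices together. For the lowest eigenvalue of the matrix this is so. However, an \emph{excited} eigenvalue has a negative local minimum as a function of the shape (Theorem~\ref{thm:well}). The minimum is an isosceles triangle with apex angle about $107^\circ$ for isospin $\frac12$ and about $122^\circ$ for isospin $\frac32$. Waves trapped in this well carry probability into the triple collision while staying in a cone that contains no binary collisions, so no two-body boundary condition acts on them. The proof of Theorem~\ref{thm:well} involves a finite computation with explicit $8\times8$ and $4\times4$ matrices, for which we supply the data and the error bounds.

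Some related work should be mentioned. Song, Lazauskas and van Kolck \cite{SLK17} extended the computation of \cite{NTK05} to scattering and to the next order, with the same conclusion. Odell et al.\ \cite{ODBP19} reached it also for three bosons with a scalar $1/r^3$ potential acting in $s$-waves. Kievsky et al.\ \cite{KVGG17} argued numerically for a leading-order three-body force on different grounds, namely the proximity to the Efimov effect. On the mathematical side, Herbst and Skibsted \cite{HS04} and Hassell, Melrose and Vasy \cite{HMV04} showed that local minima on the sphere give rise to scattering channels at infinity for scalar potentials homogeneous of degree zero. Our approximate solutions are a matrix-valued, short-distance version of the oscillator expansions used there. The use of waves concentrated at a classical sink to disprove essential self-adjointness appears, in another setting, in \cite{CL22}.

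Section~\ref{sec:results} states the results and their scope. Section~\ref{sec:proofs} contains the proofs.

\section{Results}
\label{sec:results}

After removal of the center of mass, the configuration space is
\be
\cX=\bigl\{X=(\vx_1,\vx_2,\vx_3):\vx_1+\vx_2+\vx_3=0\bigr\}\cong\RRR^6 .
\ee
We write $X=R\omega$, where $R^2=\sum_i|\vx_i|^2=\frac13\sum_{i<j}r_{ij}^2$ and $\omega$ lies in the unit sphere $\SSS$ of $\cX$. Fix the total isospin $T\in\{\frac12,\frac32\}$ and its component $T_3$. Let $\cV$ be the corresponding space of spin-isospin states; it has dimension 16 for $T=\frac12$ and 8 for $T=\frac32$. A \emph{channel} $\Hilbert$ is the space of all totally antisymmetric functions in $L^2(\cX,\cV)$ with given total angular momentum $J\in\{\frac12,\frac32,\ldots\}$, component $J_3$, and parity. The triton has $T=J=\frac12$ and even parity. Let
\be
\mathsf H=-\Delta_X+\sum_{i<j}v_{ij}(\vx_i-\vx_j)
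\ee
be the differential expression. Let $H_{\min}$ be the operator it defines on the smooth functions in $\Hilbert$ whose support is compact and contains no configuration with $\vx_i=\vx_j$, $i\neq j$.

It helps to recall first what happens for regular pair potentials, say bounded ones. The Hamiltonian is then self-adjoint on the second Sobolev space. Since $\dim\cX\geq4$, it is essentially self-adjoint on the functions that vanish near $R=0$ (cf.\ \cite[Thm.~X.11]{RS}). This is the precise sense in which the pair interactions determine the three-body dynamics.

\subsection{Deficiency Indices}

A choice of two-body boundary conditions gives a symmetric extension of $H_{\min}$. Its domain consists of functions that obey these conditions at the binary collisions and vanish near $R=0$. We need not describe such extensions further, because the following theorem covers all of them.

\begin{thm}\label{thm:def}
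Let $\gamma>0$ and $\mu\geq0$, and let $\Hilbert$ be any channel. Let $(H^\circ,D^\circ)$ be a symmetric extension of $H_{\min}$ in $\Hilbert$ such that
\be\label{mild}
\int_{R<\delta}|\psi|^2\,dX=o(\delta^{5/2})\quad\text{as }\delta\searrow0,\qquad\text{for every }\psi\in D^\circ .
\ee
Then both deficiency indices of $H^\circ$ are infinite.
\end{thm}

Condition \eqref{mild} holds if $\psi$ vanishes near $R=0$, or is bounded there, or is merely $o(R^{-7/4})$. Thus $H^\circ$ has self-adjoint extensions, but no finite number of three-body boundary conditions selects one. The same happens in larger systems.

\begin{cor}\label{cor:A}
Consider $A\geq3$ nucleons, any given number of them protons, with the pair potential \eqref{OPE}. Let $H^\circ$ be a symmetric extension of the minimal operator on antisymmetric wave functions. Suppose that each function in its domain vanishes in a neighborhood of the set where three nucleons coincide. Then both deficiency indices of $H^\circ$ are infinite.
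\end{cor}

\subsection{Dependence on the Regulator}

Let $\Hilbert_2$ be the space of antisymmetric two-nucleon wave functions of the relative coordinate. A \emph{regularization} is a sequence of symmetric operators $v_n$ in $\Hilbert_2$ with the following properties:
\begin{itemize}
\item $v_n$ has relative bound zero with respect to $\Delta$;
\item $v_n$ commutes with rotations, parity and isospin rotations;
\item $v_n\phi=v\phi$ for all $\phi\in C_c^\infty(\{r>r_n\})$, where $r_n\searrow0$.
\end{itemize}
Inside the radius $r_n$ the operator $v_n$ may be non-local, and it may contain a separate counterterm for each partial wave. The operators
\be
h[v_n]=-2\Delta+v_n\quad\text{in }\Hilbert_2,\qquad H[v_n]=-\Delta_X+\sum_{i<j}(v_n)_{ij}\quad\text{in }\Hilbert
\ee
are self-adjoint. Convergence of self-adjoint operators will always mean strong resolvent convergence, which is equivalent to strong convergence of the time evolutions.

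Let $P^\tau=\frac12(1+\vt_1\cdot\vt_2)$ be the exchange of isospins, and set
\be\label{wdef}
P^\rep(\vn)=\tfrac12\bigl(1+P^\tau(\vs_1\cdot\vn)(\vs_2\cdot\vn)\bigr),\qquad
w_\delta(\vr)=\delta^{-5/2}\,1_{\{\delta\leq r\leq4\delta\}}\,P^\rep(\vn).
\ee
The matrix $P^\rep$ is a projection. Its range is spanned by the spin-triplet states in which the tensor force is repulsive and the spin-singlet state of isospin 0. Since $r^3\|w_\delta\|\leq64\,\delta^{1/2}$, the potential $w_\delta$ is small compared with the tensor force.

\begin{thm}\label{thm:reg}
Let $(v_n)$ be a regularization such that $h[v_n]$ converges to a self-adjoint operator $h$. Then there are $\delta_n\to0$ such that the regularizations $v_n^\theta=v_n+\theta w_{\delta_n}$, $0\leq\theta\leq1$, have the following properties.
\begin{enumerate}
\item For every $\theta$, $h[v_n^\theta]$ converges to the same operator $h$.
\item For every channel $\Hilbert$ and every self-adjoint operator $H$ in $\Hilbert$, the set of $\theta$ for which $H[v_n^\theta]$ converges to $H$ has Lebesgue measure zero.
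\end{enumerate}
\end{thm}

So even if the three-nucleon limit exists for the original regulator, for almost every $\theta$ it either ceases to exist or is a different operator. Regularizations satisfying the hypothesis exist; see Remark~\ref{rmk:exist}.

\begin{rmk}
Both theorems concern OPE acting in all partial waves, with the deeply bound two-body states retained. They do not apply to models in which the pair potential is restricted to a fixed finite set of partial waves, or in which the deep states are projected out, as in \cite{NTK05}. In particular, they do not contradict the computations cited above, nor the proposal to treat OPE perturbatively in high partial waves \cite{NTK05,vK20}. They show that the cutoff independence found there does not carry over to the full potential. We make no claim about the size of the effect at the cutoffs used in practice.
\end{rmk}

\subsection{The Collapsing Triangle}

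The leading part of the potential is $\gamma Q(X)=R^{-3}U(\omega)$, where
\be
Q(X)=\sum_{i<j}\vt_i\cdot\vt_j\,\frac{S_{ij}(\vn_{ij})}{r_{ij}^3}.
\ee
The eigenvalues of $U(\omega)$ depend only on the shape of the triangle $\omega$.

Let $\omega_*\in\SSS$ be a non-degenerate isosceles triangle with apex at particle 2. Its orbit $\cO=SO(3)\,\omega_*$ is a copy of $SO(3)$ of codimension 2 in $\SSS$. The transposition $(13)$, followed by the half-turn about the axis of the triangle, fixes $\omega_*$ and acts as a reflection on the plane normal to $\cO$ at $\omega_*$. Let $n_1,n_2$ be an orthonormal basis of this plane with $n_1$ even and $n_2$ odd. Near $\cO$ we use the coordinates
\be\label{coord}
(\rho,y)\in SO(3)\times\RRR^2\;\longmapsto\;\rho\,\exp_{\omega_*}(y_1n_1+y_2n_2).
\ee

\begin{thm}\label{thm:well}
Let $\beta_0=0.63959$ if $T=\frac12$ and $\beta_0=0.50228$ if $T=\frac32$. There is an isosceles triangle $\omega_*$ with base angle $\beta_*$, $|\beta_*-\beta_0|\leq10^{-5}$, near whose orbit $U$ has a smooth isolated eigenvalue $\Lambda$ of multiplicity 2 in $\cV$ with
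\be\label{well}
\Lambda=-k^2+b_1y_1^2+b_2y_2^2+O(|y|^3),\qquad k^2>0,\quad b_1,b_2>\frac{k^2}{16}.
\ee
\end{thm}

\begin{rmk}
The lowest eigenvalue cannot have this property. Indeed, $Q$ is harmonic away from the collisions, so $\Delta_\SSS U=3U$. If the lowest eigenvalue had a negative local minimum, with eigenvector $e$ at that point, then $\ip{e}{Ue}$ would have a local minimum at which its Laplacian is negative. For the scalar potential $-1/r^3$ one has $\Delta_\SSS U<3U<0$, so there is no such well either. The effect therefore depends on spin.
\end{rmk}

\section{Proofs}
\label{sec:proofs}

We first derive Theorems~\ref{thm:def} and \ref{thm:reg} from Theorem~\ref{thm:well}, whose proof is independent and comes last. Scalar products are antilinear in the first argument. Let $\Gamma$ be the cone over a small closed neighborhood of $\cO$ and of its two images under cyclic permutations. These three orbits are disjoint, since $\omega_*$ is not equilateral. At $\omega_*$ we have $r_{12}/R=r_{23}/R\in(0.75,0.85)$, and $r_{13}$ is larger. We may thus assume that on $\Gamma$ all pair distances exceed $R/2$ and the two shorter ones are less than $R$.

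Fix a smooth function $\chi$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[4,\infty)$, and let $\chi_\delta=\chi(R/\delta)$.

\begin{lem}\label{lem:modes}
Let $\Hilbert$ be a channel, and let $k$ be either of the two real square roots of $k^2$. There are $u_0,u_1,\ldots\in\Hilbert$, smooth for $R>0$ and supported in $\Gamma\cap\{R\leq1\}$, such that $\mathsf Hu_n\in L^2$ and
\be\label{flux}
\ip{u_n}{\mathsf Hu_m}-\ip{\mathsf Hu_n}{u_m}=-2ik\,\delta_{nm}.
\ee
Moreover, for each $n$, as $\delta\searrow0$,
\be\label{shell}
\bigl\|1_{\{R<\delta\}}u_n\bigr\|=O(\delta^{5/4}),\qquad\bigl\|[\Delta,\chi_\delta]u_n\bigr\|=O(\delta^{-5/4}).
\ee
\end{lem}

\begin{proof}
\emph{Expansion of the operator.} We ignore the symmetries at first. On $\Gamma\cap\{R\leq1\}$,
\be
\mathsf H=-\partial_R^2-\frac5R\partial_R-\frac{\Delta_\SSS}{R^2}+\frac{U(\omega)}{R^3}+\frac{U_1(\omega)}{R}+V_b ,
\ee
with $U_1$ smooth and $V_b$ bounded. Let $P(\rho)$ be the eigenprojection of $U(\rho,0)$ for the eigenvalue $-k^2$. Choose smooth unitary matrices $Z(\rho,y)$, with $Z(\rho,0)=1$, that map the range of $P(\rho)$ onto the eigenspace of $\Lambda$ at $(\rho,y)$ \cite[Sec.~I.4.6]{Kato}. Then
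\be
Z^*UZ=\Lambda(y)P+U^\perp(\rho,y),
\ee
where $U^\perp$ acts in the range of $1-P$, and $U^\perp(\rho,0)+k^2$ is invertible there.

Put $\varepsilon=R^{1/4}$ and $\eta=y/\varepsilon$. Let $\mathscr S$ be the space of smooth $\cV$-valued functions of $(\rho,\eta)$ all of whose derivatives decay rapidly in $\eta$. For $\nu\in\RRR$ and $F_m\in\mathscr S$ we try
\be\label{ansatz}
u=\zeta(R,|y|)\,R^{-2+i\nu}\,e^{2ik/\sqrt R}\;Z(\rho,y)\sum_{m=0}^7\varepsilon^mF_m(\rho,\eta).
\ee
Here $\zeta$ is a smooth cutoff with small support that equals 1 near $(0,0)$.

On the sum in \eqref{ansatz}, the operator $R\partial_R$ acts as $-ik\varepsilon^{-2}+\mathsf D$, where
\be
\mathsf D=-2+i\nu+\tfrac14(\varepsilon\partial_\varepsilon-\eta\cdot\nabla_\eta).
\ee
Hence $R^3(-\partial_R^2-5R^{-1}\partial_R)$ acts as
\be
k^2+ik\varepsilon^2\bigl(2\mathsf D+\tfrac72\bigr)-\varepsilon^4(\mathsf D^2+4\mathsf D).
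\ee
The coordinates $y$ are orthonormal and normal to $\cO$ at $y=0$, so $-R\,Z^*\Delta_\SSS Z=-\varepsilon^2\Delta_\eta+O(\varepsilon^3)$. The term $U_1$ enters at order $\varepsilon^8$. Now expand all coefficients in $y=\varepsilon\eta$. Then $R^3(\mathsf H-V_b)$ maps $\varepsilon^mF$ to $\sum_{j\geq0}\varepsilon^{m+j}L_j^{(m)}F$, where the $L_j^{(m)}$ are differential operators that preserve $\mathscr S$, and
\be\label{L012}
L_0^{(m)}=U(\rho,0)+k^2,\qquad PL_0^{(m)}=PL_1^{(m)}=0,\qquad PL_2^{(m)}=\Bigl(\mathsf A-2k\nu+\frac{ikm}2\Bigr)P.
\ee
The operator $\mathsf A$ is
\begin{align}
\mathsf A&=-\Delta_\eta-\frac{ik}2(\eta\cdot\nabla_\eta+1)+b_1\eta_1^2+b_2\eta_2^2\nonumber\\
&=e^{-ik|\eta|^2/8}\Bigl(-\Delta_\eta+\sum_{j=1}^2\bigl(b_j-\tfrac{k^2}{16}\bigr)\eta_j^2\Bigr)e^{ik|\eta|^2/8}.
\end{align}
By \eqref{well} it is unitarily equivalent to a harmonic oscillator. Its eigenfunctions are $\varphi_{nn'}=e^{-ik|\eta|^2/8}h_n(\eta_1)h_{n'}(\eta_2)$, with suitably scaled Hermite functions, and its resolvent at non-real points preserves $\mathscr S$.

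\emph{Solution of the recursion.} Take $F_0=\alpha(\rho)\varphi_{nn'}(\eta)$ with $\alpha=P\alpha$ smooth, and let $2k\nu$ be the eigenvalue of $\varphi_{nn'}$. We require the coefficient of each power of $\varepsilon$ to vanish. Let $m\geq1$, and suppose $F_0,\ldots,F_{m-1}$ are known. By \eqref{L012}, the $(1-P)$-component of the equation of order $m$ determines $(1-P)F_m$. The $P$-component of the equation of order $m+2$ determines $PF_m$, because $2k\nu-ikm/2$ is not real. The two corresponding equations for $m=0$ hold by the choice of $F_0$.

With these $F_m$, all terms of order less than $\varepsilon^8$ cancel. Terms in which $\zeta$ is differentiated vanish to infinite order at $R=0$. Therefore $|\mathsf Hu|\leq C_NR^{-3}(1+|\eta|)^{-N}$ for every $N$. With a suitable normalization of the Haar measure $d\rho$,
\be
dX=\bigl(1+O(|y|)\bigr)R^{11/2}\,dR\,d\rho\,d\eta .
\ee
Hence $\mathsf Hu\in L^2$. Also, for $j=0,1$ and small $R$,
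\be\label{lead}
\partial_R^ju=(-ikR^{-3/2})^j\,R^{-2+i\nu}e^{2ik/\sqrt R}\Bigl(F_0+O\bigl(\varepsilon(1+|\eta|)^{-N}\bigr)\Bigr).
\ee
This gives $u\in L^2$ and \eqref{shell}. For two such functions $u,u'$, Green's formula and \eqref{lead} yield
\begin{align}
\ip{u}{\mathsf Hu'}-\ip{\mathsf Hu}{u'}&=\lim_{R\searrow0}R^5\int_\SSS\bigl(u^*\partial_Ru'-(\partial_Ru)^*u'\bigr)\,d\omega\nonumber\\
&=-2ik\lim_{R\searrow0}R^{i(\nu'-\nu)}\ip{F_0}{F_0'}_{L^2(d\rho\,d\eta)}.\label{green}
\end{align}

\emph{Symmetries.} Let $\mathcal D$ be the spin representation of $SU(2)$ on $\cV$, and $\mathcal D^J$ the irreducible one on $\CCC^{2J+1}$. For nonzero $e$ in the range of $P(1)$ and nonzero $e'\in\CCC^{2J+1}$, put
\be
\alpha(\rho)=\bigl\langle\mathcal D^J(\rho)e'\,\big|\,J,J_3\bigr\rangle\;\mathcal D(\rho)e .
\ee
This function is well defined on $SO(3)$, since both representations have half-integer spin. It is nonzero, satisfies $\alpha=P\alpha$, and has quantum numbers $J,J_3$.

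The inversion $X\mapsto-X$ preserves the shape. In the coordinates \eqref{coord} it is $(\rho,y)\mapsto(\rho\rho_0,y)$, where $\rho_0$ is the half-turn about the normal of the triangle. Since $U$ is even, $\mathcal D(\rho_0)$ commutes with $P(1)$. Choose $e$ and $e'$ as eigenvectors of $\mathcal D(\rho_0)$ and $\mathcal D^J(\rho_0)$. The latter matrix has both eigenvalues $i$ and $-i$, so either parity can be arranged.

The space of smooth $\alpha=P\alpha$ with the prescribed $J$, $J_3$ and parity is therefore nonzero. It is invariant under the transposition $(13)$, so it contains an eigenvector $\alpha$ of $(13)$. This transposition sends $(y_1,y_2)$ to $(y_1,-y_2)$. Hence for one of the values $n'\in\{0,1\}$, all the functions $F_0=\alpha\varphi_{nn'}$, $n=0,1,\ldots$, are odd under $(13)$. They are mutually orthogonal.

Project the corresponding functions $u$ onto the prescribed $J$, $J_3$ and parity, and onto the odd subspace of $(13)$. This projection is an average over a compact group that commutes with $\mathsf H$, acts orthogonally on $y$, and preserves $\cO$. It leaves $F_0$ unchanged, so it preserves \eqref{lead} and the property $\mathsf Hu\in L^2$. Finally, add the two images under cyclic permutations; the three supports are disjoint for $R>0$. The resulting functions lie in $\Hilbert$, and after normalization \eqref{green} becomes \eqref{flux}.
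\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Let $u$ be one of the functions of Lemma~\ref{lem:modes}, and let $\psi\in D^\circ$. Since $\chi_\delta u$ lies in the domain of $H_{\min}$ and $H^\circ$ is symmetric,
\be
\ip{\chi_\delta u}{H^\circ\psi}=\ip{\chi_\delta\mathsf Hu}{\psi}-\ip{[\Delta,\chi_\delta]u}{\psi}.
\ee
By \eqref{shell} and \eqref{mild}, the last term is $O(\delta^{-5/4})\,o(\delta^{5/4})$ and tends to zero. Thus $u\in D(H^{\circ*})$ and $H^{\circ*}u=\mathsf Hu$.

By von Neumann's formula \cite[Sec.~X.1]{RS}, each $u\in D(H^{\circ*})$ is uniquely the sum of an element of $D(\overline{H^\circ})$ and of vectors $u_\pm\in\ker(H^{\circ*}\mp i)$, and
\be
\ip{u}{H^{\circ*}u}-\ip{H^{\circ*}u}{u}=2i\bigl(\|u_+\|^2-\|u_-\|^2\bigr).
\ee
For $k<0$, \eqref{flux} shows that $u\mapsto u_+$ is injective on the infinite-dimensional span of the $u_n$. For $k>0$ the same holds for $u\mapsto u_-$.
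\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
For $A=3$ the preceding proof applies as it stands. For $A>3$, multiply the $u_n$, as functions of the internal variables of particles $1,2,3$, by a fixed normalized test function of the remaining variables. Take it antisymmetric in particles $4,\ldots,A$, and choose the isospins so as to give the required charge. Take its support such that these particles have distance at least 10 from each other and from the center of mass of $1,2,3$.

On the support of the product, the additional potentials are bounded Hermitian matrices. Neither they nor the additional kinetic energy contribute to \eqref{flux}. Antisymmetrization adds copies with disjoint supports, one for each triple, and so multiplies \eqref{flux} by a positive constant. Now argue as for Theorem~\ref{thm:def}. The commutator term vanishes for small $\delta$, because the supports are compact.
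\end{proof}

For Theorem~\ref{thm:reg} we need to know that two nucleons do not feel $w_\delta$.

\begin{lem}\label{lem:two}
Let $h$ be a self-adjoint extension in $\Hilbert_2$ of $-2\Delta+v$ on $C_c^\infty(\RRR^3\setminus\{0\})$ that commutes with rotations, parity and isospin rotations. Then $(h+\theta w_\delta-i)^{-1}\to(h-i)^{-1}$ strongly as $\delta\searrow0$, uniformly in $\theta\in[0,1]$.
\end{lem}

\begin{proof}
It suffices to treat one partial wave. By antisymmetry, parity and isospin determine the total spin. The radial operator acts on functions with one or two components, and near $r=0$ it is twice
\be
-\partial_r^2+Kr^{-3}+Lr^{-2}+O(r^{-1}).
\ee
Here $K=\frac\gamma2\vt_1\cdot\vt_2\,S_{12}$ and $L=l(l+1)$ are constant matrices, and so is $P^\rep$.

With one component, $P^\rep$ is 0 or 1. If it is 0, there is nothing to prove. If it is 1, then either $K>0$, or the wave is a spin singlet with $l\geq1$. In both cases $C_c^\infty(0,\infty)$ is a core \cite[Thm.~X.10]{RS}. The claim follows, since $w_\delta$ annihilates any given function in this core for small $\delta$.

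With two components, $K$ has eigenvalues $K_+>0$ and $-K_-<0$, and $P^\rep$ projects onto the first eigenspace. Let $\|f\|\leq1$ and $\psi=(h+\theta w_\delta\mp i)^{-1}f$, and write $\psi=(\psi_+,\psi_-)$ accordingly. In what follows, norms are taken in $L^2(0,1)$, and $C$ is independent of $f,\theta,\delta$. We have $\|\psi\|\leq1$ and, on $(0,1)$,
\begin{align}
-\psi_+''+\bigl(K_+r^{-3}+\tfrac\theta2w_\delta\bigr)\psi_+&=G_+,& |G_+|&\leq C\bigl(r^{-2}|\psi|+|f|\bigr),\label{plus}\\
-\psi_-''+\bigl(L_{--}r^{-2}-K_-r^{-3}\bigr)\psi_-&=G_-,& |G_-|&\leq C\bigl(r^{-2}|\psi_+|+r^{-1}|\psi|+|f|\bigr).\label{minus}
\end{align}
Multiply \eqref{plus} by $\phi^2\overline{\psi_+}$, with real $\phi\in C_c^\infty(0,1)$, and integrate by parts. Since $w_\delta\geq0$,
\be
K_+\int r^{-3}\phi^2|\psi_+|^2\leq\int\phi^2|\psi_+||G_+|+\int\phi'^2|\psi_+|^2 .
\ee
For $0\leq s\leq1$, let $\phi$ increase to $r^s$ on $(0,\frac12)$, keeping $|\phi|\leq r^s$ and $|\phi'|\leq Cr^{s-1}$. This gives
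\be\label{boot}
\|r^{s-3/2}\psi_+\|\leq C\bigl(\|r^{s+3/2}G_+\|+\|r^{s-1}\psi_+\|\bigr).
\ee
Using $s=1$ and then $s=\frac12$, we obtain $\|r^{-1}\psi_+\|\leq C$, and hence $\|rG_-\|\leq C$.

The solutions of the homogeneous equation in \eqref{minus} are $r^{1/2}$ times Bessel functions of $2\sqrt{K_-/r}$, so they are $O(r^{3/4})$. Variation of constants from $r=1$ gives a particular solution bounded by $Cr^{3/4}\int_0^1\tilde r^{3/4}|G_-|\,d\tilde r\leq Cr^{3/4}$. The remaining homogeneous solution is controlled by its $L^2$ norm. Thus $|\psi_-|\leq Cr^{3/4}$.

Now \eqref{boot} with $s=0$ gives $\|r^{-3/2}\psi_+\|\leq C$, so $\|w_\delta^{1/2}\psi\|\leq C\delta^{1/4}$. This holds for $\theta=0$ as well. By the resolvent identity, the two resolvents differ in this partial wave by $O(\delta^{1/2})$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The limit $h$ satisfies the hypotheses of Lemma~\ref{lem:two}. For fixed $\delta$, the resolvent of $h[v_n]+\theta w_\delta$ converges strongly to that of $h+\theta w_\delta$. The convergence is uniform in $\theta$, since these resolvents are Lipschitz in $\theta$ with constant $\|w_\delta\|$. The strong topology is metrizable on bounded sets. Hence part 1 holds if $\delta_n\to0$ slowly enough, and we can require $\delta_n>r_n$.

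For part 2, let $W_n=\sum_{i<j}(w_{\delta_n})_{ij}\geq0$. We claim that, if $\Gamma$ is narrow enough, then
\be\label{Wpos}
W_n\geq c_0\,\delta_n^{-5/2}\quad\text{on }\Gamma\cap\{2\delta_n\leq R\leq4\delta_n\}
\ee
with some $c_0>0$. On this set the two shorter distances lie in $[\delta_n,4\delta_n]$. It is therefore enough to show that $P^\rep_{12}$ and $P^\rep_{23}$ have no common null vector at $\omega_*$. Such a vector would be fixed by
\be
P^\tau_{12}P^\tau_{23}\;(\vs_1\cdot\vn_{12})(\vs_3\cdot\vn_{23})\;(\vs_2\cdot\vn_{12})(\vs_2\cdot\vn_{23}).
\ee
The eigenvalues of this matrix are sixth roots of unity times $e^{\pm2i\beta_*}$. Since $2\beta_*\notin\frac\pi3\mathbb Z$, none of them equals 1. This proves \eqref{Wpos}.

Suppose now that $H[v_n^\theta]=H[v_n]+\theta W_n$ converges to $H$ for all $\theta$ in a set of positive measure. Fix $f\in\Hilbert$, let $\psi=(H-i)^{-1}f$, and set
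\be
\Phi_n(\theta)=(H[v_n]+\theta W_n-i)^{-1}f-\psi,\qquad\Im\theta\leq0 .
\ee
Since $W_n\geq0$, this function is holomorphic up to the real axis and bounded by $2\|f\|$. By subharmonicity and Fatou's lemma,
\be
\log\|\Phi_n(-i)\|\leq\int_\RRR\log\|\Phi_n(\theta)\|\,\frac{d\theta}{\pi(1+\theta^2)}\longrightarrow-\infty .
\ee
So $\psi_n:=(H[v_n]-iW_n-i)^{-1}f$ converges to $\psi$. We have
\be
-\Im\ip{\psi_n}{f}=\|\psi_n\|^2+\|W_n^{1/2}\psi_n\|^2,\qquad-\Im\ip{\psi}{f}=\|\psi\|^2,
\ee
and therefore $\|W_n^{1/2}\psi_n\|\to0$.

Let $u=u_0$ be as in Lemma~\ref{lem:modes}, and write $\chi_n=\chi_{\delta_n}$. On the support of $\chi_nu$ all pair distances exceed $r_n$, so $H[v_n]$ acts on this function as $\mathsf H$. Hence
\be
\ip{\chi_nu}{f+i\psi_n}=\ip{\chi_n\mathsf Hu}{\psi_n}-\ip{[\Delta,\chi_n]u}{\psi_n}-i\ip{W_n^{1/2}\chi_nu}{W_n^{1/2}\psi_n}.
\ee
By \eqref{shell} and \eqref{Wpos}, the second term on the right is $O(\|W_n^{1/2}\psi_n\|)$. So is the third, since $W_n\leq3\delta_n^{-5/2}$ and $W_n=0$ on $\Gamma\cap\{R>8\delta_n\}$. In the limit we get $\ip{u}{H\psi}=\ip{\mathsf Hu}{\psi}$ for every $\psi\in D(H)$. As $H$ is self-adjoint, $u\in D(H)$ and $Hu=\mathsf Hu$. Then $\ip{u}{\mathsf Hu}$ is real, which contradicts \eqref{flux}.
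\end{proof}

\begin{rmk}\label{rmk:exist}
To obtain a regularization as in Theorem~\ref{thm:reg}, consider first $-2\Delta+v$ on $\{r>r_n\}$ with a Dirichlet condition. In the singlet waves the resolvents converge, by monotone convergence of forms. In the triplet waves the estimates for $\psi_\pm$ in the proof of Lemma~\ref{lem:two} hold on $(r_n,1)$, uniformly in $n$, so no mass concentrates at $r=0$. None escapes to infinity, where $v$ is bounded. By Rellich's theorem, a subsequence of the resolvents at $\pm i$ converges strongly. The ranges of the limits contain all test functions supported in $r>0$, so the limits are the resolvents of a self-adjoint operator. Finally, replace each hard core by a sufficiently high constant potential.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
\emph{Reduction to real matrices.} With $c=\cos\beta$ and $s=\sin\beta$, we parametrize the shapes by
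\be
\vx_1=(0,0,-c),\qquad\vx_2=(s,0,t),\qquad\vx_3=(0,0,c),
\ee
up to a translation. Then $R^2=\frac23(1+2c^2+t^2)$. The matrix $Q=Q(\beta,t)$ commutes with $Y=\sigma_1^y\sigma_2^y\sigma_3^y$. Time reversal commutes with $Q$ and exchanges the two eigenspaces of $Y$. So it suffices to find a simple eigenvalue on the subspace $Y=-1$.

Let $\phi_0$ be the product of the singlet of spins $1,3$ and the state $\sigma_2^y=1$. Put $K_\alpha=\sigma_1^\alpha\sigma_2^\alpha$. The vectors $i\phi_0,K_x\phi_0,K_y\phi_0,K_z\phi_0$ form an orthonormal basis of the spin states with $Y=-1$. For $\vr=(s,0,c+t)$ define
\be
a=\frac1{r^3},\qquad p=\frac{3s^2}{r^5}-a,\qquad q=a-p,\qquad g=\frac{3s(c+t)}{r^5}.
\ee
Then $B:=S_{12}/r^3=pK_x-aK_y+qK_z+ig(K_z-K_x)\sigma_2^y$. Using $K_xK_y=-K_z$ and its permutations, one finds $B=C+iD$ with
\be
C=\begin{pmatrix}0&g&0&-g\\g&0&-q&a\\0&-q&0&-p\\-g&a&-p&0\end{pmatrix},\qquad
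D=\begin{pmatrix}0&-p&a&-q\\p&0&-g&0\\-a&g&0&-g\\q&0&g&0\end{pmatrix}.
\ee
The exchange of spins 1 and 3 is $\mathrm{diag}(-1,1,1,1)$. It follows that $S_{23}/r_{23}^3$ is $B':=\overline{B(\beta,-t)}$. Moreover, $S_{13}/r_{13}^3=\kappa S$ with $\kappa=(2c)^{-3}$ and $S=\mathrm{diag}(0,2,2,-4)$.

For $T=\frac32$ we have $Q=B+B'+\kappa S$. For $T=\frac12$ we use the basis in which the pair $1,3$ has isospin 1 or 0, and obtain
\be
Q=\begin{pmatrix}-2(B+B')+\kappa S&\sqrt3\,(B-B')\\\sqrt3\,(B-B')&-3\kappa S\end{pmatrix}.
\ee
In this case we also multiply the last four basis vectors by $i$. Subscripts $\beta,t$ will denote derivatives. At $t=0$ we then have $Q=M$ and $Q_t=iN$, with the real matrices
\begin{align}
M&=\begin{pmatrix}-4C+\kappa S&-2\sqrt3\,D\\2\sqrt3\,D&-3\kappa S\end{pmatrix},&
N&=\begin{pmatrix}-4D_t&2\sqrt3\,C_t\\-2\sqrt3\,C_t&0\end{pmatrix}&&(T=\tfrac12),\\
M&=2C+\kappa S,&N&=2D_t&&(T=\tfrac32).
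\end{align}
The matrix $Q_{tt}$ is obtained from $M$ by replacing $C,D,\kappa$ with $C_{tt},D_{tt},0$. The entries at $t=0$ are given by $q=a-p$ and
\be
\begin{array}{c|ccc}
&a&p&g\\\hline
\text{value}&1&3s^2-1&3sc\\
\partial_t&-3c&3c(1-5s^2)&3s(1-5c^2)\\
\partial_t^2&15c^2-3&105s^2c^2-12&15sc(7c^2-3)
\end{array}
\ee

\emph{Bounds on the derivatives of $Q$.} Let $I=[\beta_0-10^{-5},\beta_0+10^{-5}]$. Any derivative of $B$ satisfies $\|\partial B\|\leq2|\partial a|+|\partial(q-p+2ig)|$. With $w=e^{i\beta}+t$ we have
\be
a=w^{-3/2}\,\overline w^{\,-3/2},\qquad q-p+2ig=3\,w^{-1/2}\,\overline w^{\,-5/2}.
\ee
Hence, at $t=0$ and with $0^0=1$,
\be
\|\partial_\beta^m\partial_t^jB\|\leq\tfrac12(j+2)!\,\bigl(2j^m+3(j+2)^m\bigr).
\ee
On $I$, the first three derivatives of $\kappa$ are bounded by $0.55$, $2.4$ and $12$. Let $\tau=\|\vt_i\cdot\vt_j\|$, which is 3 for $T=\frac12$ and 1 for $T=\frac32$. On $I\times\{0\}$ we conclude, for $j,l\in\{\beta,t\}$,
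\be\label{norms}
\|Q_\beta\|\leq15\tau,\quad\|Q_t\|\leq30\tau,\quad\|Q_{jl}\|\leq120\tau,\quad\|Q_{\beta\beta\beta}\|,\|Q_{\beta tt}\|\leq400\tau .
\ee

\emph{Computation at the point $(\beta_0,0)$.} We use the following numbers $\lambda_0,\eta_0$ and column vectors $\xi,z_\beta,z_t$, understood as exact decimals.
\[
\begin{array}{rrr|rrr}
\multicolumn{3}{c|}{T=\frac12}&\multicolumn{3}{c}{T=\frac32}\\
\multicolumn{3}{c|}{\lambda_0=-3.6548325,\ \eta_0=5\cdot10^{-7}}&\multicolumn{3}{c}{\lambda_0=-0.4138883,\ \eta_0=2\cdot10^{-7}}\\\hline
\xi&z_\beta&z_t&\xi&z_\beta&z_t\\\hline
-0.1752984&-5.504&17.578&1.0105792&4.684&5.480\\
1.2780072&-0.255&3.319&0.8347932&-0.811&-3.024\\
0.6153551&1.194&-1.906&1.9981831&-1.152&-1.554\\
1&0&0&1&0&0\\
0.3826871&-1.425&3.070&&&\\
1.4092391&2.531&-4.027&&&\\
-0.9037844&-8.257&16.130&&&\\
-0.3806977&1.705&-5.818&&&
\end{array}
\]
The following four facts are checked by substitution. The values given in them are rounded.
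\begin{enumerate}
\item[(a)] For $T=\frac12$, the lower right block of $M-E$ is positive for $E=-4.7$ and $E=-2.6$. Gaussian elimination of its Schur complement gives the pivots
\[
(-0.38,\,-1.95,\,17.7,\,-6.3)\quad\text{and}\quad(-9.8,\,-9.7,\,-26.7,\,-5.1),
\]
respectively. For $T=\frac32$, the pivots of $M-E$ for $E=-1.5$ and $E=0.7$ are
\[
(1.5,\,-2.4,\,4.7,\,4.7)\quad\text{and}\quad(-0.7,\,8.8,\,-1.1,\,4.0).
\]
\item[(b)] $\|(M-\lambda_0)\xi\|\leq\eta_0\|\xi\|$.
\item[(c)] Let $\lambda_1=\ip{\xi}{Q_\beta\xi}/\|\xi\|^2$, $f_\beta=(Q_\beta-\lambda_1)\xi$ and $f_t=N\xi$. Then, for $j=\beta,t$,
\[
\|f_j\|\leq16\|\xi\|,\qquad\|z_j\|\leq11\|\xi\|,\qquad\|(M-\lambda_0)z_j-f_j\|\leq0.01\|\xi\|.
\]
\item[(d)] With $\Theta_j=\bigl(\ip{\xi}{Q_{jj}\xi}-2\ip{f_j}{z_j}\bigr)/\|\xi\|^2$,
\[
\begin{array}{c|ccccc}
T&\lambda_1&\lambda_1/\lambda_0&\frac{3\sin2\beta_0}{2+\cos2\beta_0}&\Theta_\beta&\Theta_t\\\hline
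1/2&-4.590952&1.256132&1.256105&32.0&230\\
3/2&-0.413115&0.998132&0.998154&4.9&18.9
\end{array}
\]
\end{enumerate}

\emph{The eigenvalue and its derivatives.} By (a) and Sylvester's law of inertia, $M(\beta_0)$ has exactly one eigenvalue $\lambda$ between the two values of $E$, counted with multiplicity. By (b), $|\lambda-\lambda_0|\leq\eta_0$. Its distance from the rest of the spectrum exceeds $1.04$. By \eqref{norms} it extends to a smooth simple eigenvalue $\lambda(\beta,t)<0$ near $I\times\{0\}$, and this distance is at least 1 on $I\times\{0\}$. The function $\lambda$ is even in $t$, since $t\mapsto-t$ is a relabeling followed by a rotation.

Let $e$ be a unit eigenvector, and let $G$ be the inverse of $Q-\lambda$ on $e^\perp$, extended by $Ge=0$. Then $\|G\|\leq1$. Perturbation theory \cite[Sec.~II.2]{Kato} gives $\lambda_j=\ip{e}{Q_je}$ and
\begin{align}
\lambda_{jj}&=\ip{e}{Q_{jj}e}-2\ip{Q_je}{GQ_je},\label{second}\\
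\lambda_{jlm}&=\ip{e}{Q_{jlm}e}+2\sum_{\mathrm{cyclic}}\Re\bigl[\ip{GQ_je}{(Q_l-\lambda_l)GQ_me}-\ip{Q_{jl}e}{GQ_me}\bigr].\label{third}
\end{align}

At $\beta_0$, (b) shows that the sine of the angle between $e$ and $\xi$ is at most $\eta_0$. Hence
\be\label{first}
|\lambda_\beta-\lambda_1|\leq30\tau\eta_0,
\ee
and we can take $e$ real with $\bigl\|e-\xi/\|\xi\|\bigr\|\leq10^{-6}$. The vectors $\tilde f_\beta=(Q_\beta-\lambda_\beta)e$ and $\tilde f_t=Ne$ are orthogonal to $e$, and they differ from $f_j/\|\xi\|$ by less than $3\cdot10^{-4}$. By (c), $\tilde f_j$ thus differs from $(M-\lambda)z_j/\|\xi\|$ by less than $0.0104$. It follows that
\be
\Bigl|\ip{\tilde f_j}{G\tilde f_j}-\frac{\ip{f_j}{z_j}}{\|\xi\|^2}\Bigr|\leq16.01\cdot0.0104+11\cdot3\cdot10^{-4}<0.18 .
\ee
By \eqref{second}, $|\lambda_{jj}-\Theta_j|<0.4$ at $\beta_0$.

To pass to all of $I$, insert \eqref{norms} into \eqref{third}:
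\begin{align}
|\lambda_{\beta\beta\beta}|&\leq400\tau+10800\tau^2+40500\tau^3,\\
|\lambda_{\beta tt}|&\leq400\tau+18000\tau^2+162000\tau^3 .
\end{align}
On $I$, the functions $\lambda_{\beta\beta}$ and $\lambda_{tt}$ therefore deviate from their values at $\beta_0$ by at most 12 and 46 if $T=\frac12$, and by at most $0.6$ and $2$ if $T=\frac32$. Also $|\lambda|\leq3.66$ in the first case and $|\lambda|\leq0.42$ in the second. In both cases,
\be\label{convex}
\lambda_{\beta\beta}\geq5|\lambda|,\qquad\lambda_{tt}\geq5|\lambda|\qquad\text{on }I\times\{0\}.
\ee

\emph{The minimum.} The eigenvalue of $U$ is $\Lambda=\gamma R^3\lambda$. Put $\ell=\log|\Lambda|$. On $I\times\{0\}$ we have $\ell_t=\ell_{\beta t}=0$ and, by \eqref{convex},
\begin{align}
\ell_\beta&=\frac{\lambda_\beta}\lambda-\frac{3\sin2\beta}{2+\cos2\beta},\\
\ell_{\beta\beta}&=\frac{\lambda_{\beta\beta}}\lambda-\frac{\lambda_\beta^2}{\lambda^2}-\frac{6(1+2\cos2\beta)}{(2+\cos2\beta)^2}\leq-5,\\
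\ell_{tt}&=\frac{\lambda_{tt}}\lambda+\frac3{1+2c^2}\leq-3 .
\end{align}
By (d) and \eqref{first}, $|\ell_\beta(\beta_0,0)|<5\cdot10^{-5}$. So $\ell_\beta$ vanishes at some $\beta_*\in I$. At $(\beta_*,0)$ the Hessian of $\ell$ is at most $-3(d\beta^2+dt^2)$.

It remains to pass to the coordinates $y$. Removing the center of mass, the radial part and the rotational part of a displacement are orthogonal projections, and $R>1$. Hence
\be
|dy|^2\leq\sum_i|d\vx_i|^2=(1+s^2)\,d\beta^2+dt^2\leq2(d\beta^2+dt^2).
\ee
The Hessian of $\ell$ is thus at most $-\frac32|dy|^2$. It is diagonal, because $\Lambda$ is even in $y_2$. This is \eqref{well}, with $b_1,b_2\geq\frac34k^2$.
\end{proof}

\end{document}
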